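# Enumerating minimal dominating sets: when are co-bipartite graphs the only obstruction?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanté, Limouzy, Mary and Nourine proved that enumerating minimal dominating sets is as hard as hypergraph dualization on every class that contains all co-bipartite graphs. We prove a converse for all χ-bounded hereditary classes, and for many others: if one co-bipartite graph is missing, the problem can be solved in incremental polynomial time. This settles the open cases of comparability graphs and $C_4$-free graphs. We also show that the converse fails in general: under the Exponential Time Hypothesis, there is no output-polynomial algorithm for $2K_4$-free graphs. Our results classify the problem on $H$-free graphs for every $H$ outside one explicit family.

## 1. Introduction

DOM-ENUM asks for the family $\mathcal D(G)$ of inclusion-minimal dominating sets of a graph $G$. TRANS-ENUM asks for the minimal transversals of a hypergraph. An algorithm is *output-polynomial* if its running time is polynomial in the combined size of the input and output. It is *incremental polynomial* if, after $i$ outputs, it produces the next output or halts within time polynomial in $i$ and the input size.

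A graph is *$H$-free* if it has no induced copy of $H$. A class is *hereditary* if it is closed under induced subgraphs. Such a class is *χ-bounded* if the chromatic number of its members is bounded by a function of their clique number. Perfect graphs are an example.

A graph is *co-bipartite* if its vertex set can be partitioned into two cliques. Cliques may be empty. We write $K_s+K_t$ for a disjoint union and $2K_t$ for $K_t+K_t$. The *prism* consists of two triangles joined by a perfect matching.

### Previous results

**Hardness.** The main theorem of Kanté, Limouzy, Mary and Nourine [8] says that TRANS-ENUM has an output-polynomial algorithm if and only if DOM-ENUM has one, and if and only if DOM-ENUM has one on co-bipartite graphs.

Kobayashi, Kurita and Wasa [10] recently proved that, under the Exponential Time Hypothesis (ETH), these problems cannot be solved in time $N^{o(\sqrt{\log N/\log\log N})}$, where $N$ is the combined input and output size. A matching upper bound, improving on Fredman and Khachiyan [5], is announced in [15].

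These results leave open which graph classes are hard. To our knowledge, every hereditary class previously known to be hard contains all co-bipartite graphs.

**Algorithms.** The broadest known positive results include the following; see [3] for others.

- Chordal graphs admit polynomial delay [9].
- $K_t$-free, $(K_t+K_2)$-free, diamond-free and paw-free graphs admit output-polynomial algorithms (Bonamy, Defrain, Heinrich, Pilipczuk and Raymond [1]).
- Comparability graphs of posets of bounded dimension admit incremental polynomial algorithms (Bonamy, Defrain, Micek and Nourine [2]).
- Graphs of bounded VC-dimension admit incremental polynomial algorithms (Mary [11]).

As of October 2026, output-polynomial enumeration was open for comparability graphs, $C_4$-free graphs and $2K_3$-free graphs; see [2] and [10, Section 3].

### New results

Our first theorem turns the main theorem of [8] into a dichotomy.

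**Theorem 1.** *Let $\mathcal C$ be a hereditary class satisfying at least one of the following conditions:*

*(a) $\mathcal C$ is χ-bounded;*

*(b) $\mathcal C$ omits some graph that becomes a disjoint union of paths when a clique is deleted (for example, some split graph).*

*If $\mathcal C$ omits at least one co-bipartite graph, then DOM-ENUM on $\mathcal C$ can be solved in incremental polynomial time. Otherwise it is equivalent to TRANS-ENUM, by [8].*

Theorem 1 is unconditional. It applies to every graph class in the list above, and it settles two of the three open cases.

**Corollary 2.** *DOM-ENUM can be solved in incremental polynomial time on comparability graphs and on $C_4$-free graphs.*

Some hypothesis such as (a) or (b) is necessary. Both $2K_4$ and the prism are co-bipartite, yet excluding them does not make the problem tractable.

**Theorem 3.** *Under ETH, DOM-ENUM has no output-polynomial algorithm on graphs that are both $2K_4$-free and prism-free.*

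Call a graph $H$ *good* if it is co-bipartite and deleting some clique leaves a forest. Call $H$ *exceptional* if it is not good and its vertex set can be partitioned into a clique and a triangle $xyz$ with $\deg_H(y)\le 3$ and $N_H[y]\subseteq N_H[x]$.

**Theorem 4.** *If $H$ is good, DOM-ENUM on $H$-free graphs can be solved in incremental polynomial time. If $H$ is neither good nor exceptional, then under ETH it has no output-polynomial algorithm.*

In particular, Theorem 4 decides every $H$ with at most five vertices and every $H$ of minimum degree at least four. We do not settle the exceptional graphs, which include $2K_3$.

### Notation

For $S\subseteq V(G)$, put $N(S)=\bigcup_{v\in S}N(v)$ and $N[S]=S\cup N(S)$. Note that $N(S)$ may meet $S$. The set $S$ *dominates* every subset of $N[S]$. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$.

## 2. The algorithm

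Fix positive integers $k$ and $c$. A vertex set $S$ is *$k$-rich* if there is a clique $Q$, disjoint from $S$, such that every subset of $S$ equals $N(a)\cap S$ for at least $k$ vertices $a\in Q$. A set is *locally $k$-rich* if all its subsets of size at most $k$ are $k$-rich. A graph is *$(k,c)$-tame* if every locally $k$-rich set induces a $c$-colourable graph.

**Theorem 5.** *Let $G$ be a $(k,c)$-tame graph on $n$ vertices, and let $\mathcal L\subseteq\mathcal D(G)$ be a given nonempty family. In time $(n+|\mathcal L|)^{O(k2^k+c)}$, one can find a member of $\mathcal D(G)\setminus\mathcal L$ or conclude that $\mathcal L=\mathcal D(G)$.*

A first minimal dominating set can be found greedily. Repeated use of Theorem 5 therefore gives an incremental polynomial algorithm.

Write $V=V(G)$. Call a set *free* if it contains no member of $\mathcal L$. To *test* a set means to check whether it is free and dominating. If it is, we shrink it to a minimal dominating set, which is necessarily new, and stop.

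The algorithm has three stages of tests. We will show that if every test fails, then $\mathcal L=\mathcal D(G)$.

### Stage 1: closed independent sets

For an independent set $J$, define
$$\operatorname{cl}(J)=\{v\in V: N(v)\subseteq N(J)\}.$$
Then $J\subseteq\operatorname{cl}(J)$ and $N(\operatorname{cl}(J))=N(J)$. Every vertex of $N(J)$ has a neighbour in $J$, and $J\cap N(J)=\emptyset$. Hence $\operatorname{cl}(J)\cap N(J)=\emptyset$, so $\operatorname{cl}(J)$ is independent. The operator $\operatorname{cl}$ is monotone and idempotent.

Let $\mathcal I$ be the family of independent sets $I$ with $\operatorname{cl}(I)=I$.

Stage 1 processes $J=\emptyset$ and every independent set of the form $J=(D\cap D')+v$, where $D,D'\in\mathcal L$ and $v\in V$. For each such $J$, it does the following.

1. Compute $I=\operatorname{cl}(J)$.
2. Choose a maximal independent set $B$ of $G-N[I]$, and put $B'=V\setminus(N[I]\cup B)$.
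3. Test $I\cup B$ and $I\cup B'$.

**Lemma 6.** *If these tests fail, every member of $\mathcal I$ has the form $D\cap D'$ with $D,D'\in\mathcal L$. In particular, $|\mathcal I|\le|\mathcal L|^2$, and $\mathcal I$ can be computed in time polynomial in $n+|\mathcal L|$.*

*Proof.* First let $I=\operatorname{cl}(J)$ for a processed set $J$. An isolated vertex $v$ of $G-N[I]$ would satisfy $N(v)\subseteq N(I)$ and would therefore belong to $I$. So $G-N[I]$ has no isolated vertex. It follows that both $B$ and $B'$ dominate $G-N[I]$, as in Ore's classical argument [13].

Both tested sets are thus dominating. Since the tests failed, there are $D,D'\in\mathcal L$ with $D\subseteq I\cup B$ and $D'\subseteq I\cup B'$. A vertex of $I$ has no neighbour in $I\cup B\cup B'$, so it belongs to both $D$ and $D'$. Since $B\cap B'=\emptyset$, we get $I=D\cap D'$.

We now prove by induction on $|J|$ that $\operatorname{cl}(J)$ has the required form for every independent set $J$. The empty set was processed. If $v\in J$, induction gives $\operatorname{cl}(J-v)=D\cap D'$. The set $(D\cap D')+v$ is independent, because $v\notin N(J-v)=N(D\cap D')$. It was therefore processed. It has the same neighbourhood as $J$, and hence the same closure. ∎

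### Stage 2: bounded unions

Put $s=k+k2^k$. A *piece* is any of the following:

- a singleton;
- a member of $\mathcal I$;
- a set $D-v$ with $D\in\mathcal L$ and $v\in D$.

Stage 2 tests every union of at most $2s+1$ pieces. Note that $2s+1\ge4$.

**Lemma 7.** *Suppose that all tests in Stages 1 and 2 fail and that $\mathcal L\ne\mathcal D(G)$. Then there are a free dominating set $Z$ and a set $J\in\mathcal I$ such that, with $C=V\setminus N[J]$:*

1. *$Z\cap C=\emptyset$;*
2. *$Z\cap I\in\mathcal I$ for every $I\in\mathcal I$;*
3. *for every $W\subseteq V$ with $|W|\le s$, some $a\in C\setminus W$ satisfies $N(a)\cap W=W\setminus Z$.*

*Proof.* A member of $\mathcal D(G)\setminus\mathcal L$ is free. Extend it to an inclusion-maximal free set $Z$. Then $Z$ is dominating.

For each $v\notin Z$, maximality gives $D_v\in\mathcal L$ with $D_v\setminus Z=\{v\}$. Also choose a neighbour $z_v\in Z$ of $v$. Every subset of $Z$ is free, so the failure of Stage 2 implies:

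$$\text{No union of at most }2s+1\text{ pieces contained in }Z\text{ dominates }V.\tag{1}$$

We claim that
$$\operatorname{cl}(P)\subseteq Z\quad\text{for every independent set }P\subseteq Z.\tag{2}$$
We use induction on $|P|$. The set $\operatorname{cl}(\emptyset)$ consists of the isolated vertices, which all lie in $Z$. Now let $u\in P$, and suppose that $v\in\operatorname{cl}(P)\setminus Z$. Consider
$$R=\operatorname{cl}(P-u)\cup\{u\}\cup(D_v-v)\cup\{z_v\}.$$
This is a union of four pieces, and by induction it is contained in $Z$. The set $D_v-v$ dominates $V\setminus N[v]$. The set $P\subseteq R$ dominates $N(v)$, since $v\in\operatorname{cl}(P)$. The vertex $z_v$ dominates $v$. Thus $R$ dominates $V$, contrary to (1). This proves (2).

For $I\in\mathcal I$, monotonicity and (2) give $\operatorname{cl}(Z\cap I)\subseteq Z\cap I$. This proves statement 2.

Let $J$ be a maximal independent subset of $Z$. By (2), $\operatorname{cl}(J)$ is an independent subset of $Z$, so it equals $J$. Thus $J\in\mathcal I$. Maximality also gives $Z\subseteq N[J]$, which is statement 1.

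Finally, let $|W|\le s$ and put
$$R=J\cup(W\cap Z)\cup\bigcup_{v\in W\setminus Z}\bigl((D_v-v)+z_v\bigr).$$
This subset of $Z$ is a union of at most $2s+1$ pieces. By (1), there is a vertex $a\notin N[R]$. We have $a\in C$ because $J\subseteq R$, and $a\notin W$ because $W\subseteq N[R]$. The vertex $a$ has no neighbour in $W\cap Z$. For each $v\in W\setminus Z$, it is dominated by $D_v$ but not by $D_v-v$, so it is adjacent to $v$. This proves statement 3. ∎

### Stage 3: listing the remaining candidates

We now list all sets with the three properties in Lemma 7. Building locally compatible sets one vertex at a time follows Mary [11]. His bound on their number requires bounded VC-dimension; Lemma 8 replaces that bound.

Fix $J\in\mathcal I$ and put $C=V\setminus N[J]$. For $C\subseteq U\subseteq V$, let $\mathcal F_J(U)$ consist of the sets $T\subseteq U\setminus C$ satisfying both conditions below.

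- **(F1)** For every $I\in\mathcal I$, there is $I'\in\mathcal I$ with $T\cap I=I'\cap U$.
- **(F2)** For every $W\subseteq U$ with $|W|\le s$, some $a\in C\setminus W$ satisfies $N(a)\cap W=W\setminus T$.

**Lemma 8.** $|\mathcal F_J(U)|\le|\mathcal I|^{2c}$.

*Proof.* Write $\mathcal F=\mathcal F_J(U)$. Call $S\subseteq U$ *shattered* if every subset of $S$ equals $T\cap S$ for some $T\in\mathcal F$.

We first show that a shattered set $S$ is locally $k$-rich. Let $S'\subseteq S$ have at most $k$ elements. List each subset of $S'$ exactly $k$ times, as $P_1,\dots,P_r$. Then $r\le k2^k$.

We choose vertices $a_1,\dots,a_r\in C$ in order. At step $i$, choose $T\in\mathcal F$ with $T\cap S'=S'\setminus P_i$. Apply (F2) to $T$ and the set
$$W=S'\cup\{a_1,\dots,a_{i-1}\},$$
which lies in $U$ and has at most $s$ elements. Since $T\cap C=\emptyset$, this gives $a_i\in C\setminus W$ with
$$N(a_i)\cap W=P_i\cup\{a_1,\dots,a_{i-1}\}.$$
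The vertices $a_i$ form a clique witnessing that $S'$ is $k$-rich.

By tameness, every shattered set is a union of $c$ independent sets. Taking their closures shows that
$$\text{every shattered set lies in }I_1\cup\dots\cup I_c\text{ for some }I_1,\dots,I_c\in\mathcal I.\tag{3}$$

We finish with a dimension count, adapting the algebraic proof of the Sauer–Shelah lemma [14]. For $v\in U$, let $x_v:\mathcal F\to\mathbb R$ be the indicator of $v\in T$. Put $x_S=\prod_{v\in S}x_v$. These monomials span $\mathbb R^{\mathcal F}$, because the indicator of a single member $T_0$ is $\prod_{v\in T_0}x_v\prod_{v\in U\setminus T_0}(1-x_v)$.

If $S$ is not shattered, some $P\subseteq S$ never occurs as $T\cap S$. Then
$$\prod_{v\in P}x_v\prod_{v\in S\setminus P}(1-x_v)=0\quad\text{on }\mathcal F.$$
This identity expresses $x_S$ as a linear combination of monomials of smaller degree. By induction on the degree, the monomials of shattered sets span $\mathbb R^{\mathcal F}$.

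For each tuple $(I_1,\dots,I_c)\in\mathcal I^c$, consider the subspace of functions that depend only on $(T\cap I_1,\dots,T\cap I_c)$. By (F1), each $T\cap I_j$ takes at most $|\mathcal I|$ values. The subspace therefore has dimension at most $|\mathcal I|^c$. By (3), the monomial of every shattered set lies in one of these $|\mathcal I|^c$ subspaces. Hence
$$|\mathcal F|=\dim\mathbb R^{\mathcal F}\le|\mathcal I|^{2c}.\qquad∎$$

*Proof of Theorem 5.* Stage 3 computes $\mathcal F_J(V)$ for every $J\in\mathcal I$ and tests all its members.

To compute this family, start from $\mathcal F_J(C)\subseteq\{\emptyset\}$ and add the other vertices one at a time. The definition shows that $T\in\mathcal F_J(U+v)$ implies $T\cap U\in\mathcal F_J(U)$. So we obtain $\mathcal F_J(U+v)$ by checking $T$ and $T+v$ for every $T\in\mathcal F_J(U)$.

Each check takes time $(n+|\mathcal L|)^{O(s)}$. By Lemmas 6 and 8, every intermediate family has at most $|\mathcal L|^{4c}$ members. Stages 1 and 2 take time $(n+|\mathcal L|)^{O(s)}$. This gives the claimed running time.

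Suppose that $\mathcal L\ne\mathcal D(G)$ and that Stages 1 and 2 find nothing. Lemma 7 gives $J\in\mathcal I$ and a free dominating set $Z\in\mathcal F_J(V)$. Thus some test in Stage 3 succeeds. ∎

## 3. Tractable classes

**Lemma 9.** *Let $H$ have at most $k$ vertices, and let $K$ be a clique of $H$. In an $H$-free graph, no locally $k$-rich set contains an induced copy of $H-K$.*

*Proof.* The vertex set of such a copy would be $k$-rich. Its witnessing clique has at least $k$ vertices with each possible neighbourhood in the copy. We could therefore choose distinct vertices of that clique to play the roles of the vertices of $K$. This would give an induced copy of $H$. ∎

We use a theorem of Gyárfás [6]: for every $\ell$, the class of graphs with no induced path on $\ell$ vertices is χ-bounded.

*Proof of Theorem 1.* Suppose that $\mathcal C$ omits a co-bipartite graph $H_1$. In case (b), let $H_2$ be the graph given by that condition. Choose $k\ge|V(H_1)|$, and in case (b) also $k\ge|V(H_2)|$.

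Let $S$ be locally $k$-rich in some $G\in\mathcal C$. Deleting one of the two cliques of $H_1$ leaves a complete graph on at most $k$ vertices. By Lemma 9, $G[S]$ is $K_k$-free. In case (a), this bounds $\chi(G[S])$ by a constant.

In case (b), Lemma 9 also shows that $G[S]$ excludes a disjoint union of paths with at most $k$ vertices in total. That union is an induced subgraph of the path $P_{2k}$. So $G[S]$ is $P_{2k}$-free, and Gyárfás's theorem bounds $\chi(G[S])$ by a constant.

In either case, all members of $\mathcal C$ are $(k,c)$-tame for a fixed $c$, and Theorem 5 applies. ∎

*Proof of Corollary 2.* Comparability graphs are perfect, so they satisfy (a). They omit the prism. Indeed, a triangle of a comparability graph is a chain $u<v<w$, and any other vertex comparable with $v$ is comparable with $u$ or $w$. In the prism, each vertex of a triangle has a neighbour adjacent to neither of the other two.

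The graph $C_4$ is co-bipartite, and deleting two adjacent vertices from it leaves a path. So the class of $C_4$-free graphs satisfies (b) and omits a co-bipartite graph. ∎

## 4. Hardness without all co-bipartite graphs

Let $\mathcal G$ be the class of graphs $G$ with a vertex partition $(A,X,Y)$ such that:

- $A$ is a clique;
- $G[X]$ has no cycle of length three or four;
- $Y=\{y_x:x\in X\}$, and the neighbourhood of $y_x$ is exactly $N_{G[X]}[x]$.

The edges between $A$ and $X$ are arbitrary. Note that $N[y_x]\subseteq N[x]$ for every $x\in X$.

**Theorem 10.** *Under ETH, DOM-ENUM has no output-polynomial algorithm on $\mathcal G$.*

We use the following consequence of ETH and the sparsification lemma [7]: for some $\delta>0$, satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in time $O(2^{\delta m})$.

We also use a standard estimate. For $0<r\le\nu$, a set with at most $\nu$ elements has at most $(e\nu/r)^r$ subsets of size at most $r$.

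### Hard hypergraphs with linearly many vertices

The next lemma modifies the polynomial padding of Kobayashi, Kurita and Wasa [10]. Their construction, and Mary's adaptation of it [12], use a separate evaluation point for every constraint and have superlinearly many vertices. We need linearly many. We therefore use a field of constant size and let many clauses share an evaluation point.

**Lemma 11.** *For every $\varepsilon>0$ there is a constant $\kappa$ with the following property. Given a 3-CNF formula $\varphi$ with $m$ clauses, where $m$ is sufficiently large, one can construct in time $2^{\varepsilon m}m^{O(1)}$ a hypergraph $\mathcal H$ and a partition of its vertices into blocks such that:*

1. *$\mathcal H$ has at most $\kappa m$ vertices and between $1$ and $2^{\varepsilon m}$ edges;*
2. *$\varphi$ is satisfiable if and only if some transversal has at most one vertex in each block;*
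3. *if $\varphi$ is unsatisfiable, then $\mathcal H$ has at most $2^{\varepsilon m}$ minimal transversals.*

*Proof.* Fix an integer $t>3/\varepsilon$. Then fix a power of two $q=2^\ell\ge2t$ large enough that
$$\frac{2t}{q}\log_2\frac{3e\,q^{t+1}}{2t}\le\varepsilon.\tag{4}$$

The formula has at most $3m$ variables. Put $b=\lceil3m/(t\ell)\rceil$. After adding unused variables, divide the variables into $b$ groups of size $t\ell$. Identify the $2^{t\ell}=q^t$ assignments to each group with the polynomials over $\mathbb F_q$ of degree less than $t$.

Block $i$ consists of the pairs $(i,u)$, where $u$ is such a polynomial. There are $bq^t\le3mq^t$ vertices, so we take $\kappa=3q^t$.

For a clause $\gamma$, let $S_\gamma$ be the set of vertices whose partial assignment makes a literal of $\gamma$ true. Assign a point $j(\gamma)\in\mathbb F_q$ to each clause, using every point at most $\lceil m/q\rceil$ times. For each clause $\gamma$ and each $\alpha\in\mathbb F_q^b$, create the edge
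$$E(\gamma,\alpha)=S_\gamma\cup\{(i,u):u(j(\gamma))\ne\alpha_i\}.$$
The number of edges is at most $mq^b\le mq\,2^{3m/t}$, which is at most $2^{\varepsilon m}$ for large $m$. This proves statement 1 and the time bound.

Say that a set $T$ *splits* $j\in\mathbb F_q$ if it contains vertices $(i,u)$ and $(i,u')$ with $u(j)\ne u'(j)$. For every clause $\gamma$,
$$T\text{ meets }E(\gamma,\alpha)\text{ for all }\alpha\iff T\text{ meets }S_\gamma\text{ or }T\text{ splits }j(\gamma).\tag{5}$$
The backward implication holds because two different values cannot both equal $\alpha_i$. For the forward implication, suppose that $T$ misses $S_\gamma$ and does not split $j(\gamma)$. Let $\alpha_i$ be the common value at $j(\gamma)$ of the members of $T$ in block $i$, or any value if there are none. Then $T$ misses $E(\gamma,\alpha)$.

A set with at most one vertex in each block splits no point. By (5), it is a transversal exactly when its partial assignment satisfies every clause. This proves statement 2.

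Now suppose that $\varphi$ is unsatisfiable, and let $T$ be a minimal transversal. By statement 2, $T$ has two vertices in one block. Keep this pair. Its two polynomials agree at no more than $t-1$ points, and the pair splits every other point. For each point $j$ at which they agree, keep further vertices as follows.

- If $T$ splits $j$, keep two vertices of $T$ witnessing this.
- Otherwise, keep one vertex of $T\cap S_\gamma$ for every clause with $j(\gamma)=j$. These vertices exist by (5).

By (5), the kept vertices form a transversal. Minimality of $T$ gives, for $m\ge2q$,
$$|T|\le2+(t-1)(m/q+2)\le2tm/q.$$
The subset estimate with $\nu=3mq^t$ and $r=2tm/q$, together with (4), proves statement 3. ∎

### A graph with small irredundant sets

A vertex set $S$ is *irredundant* if every $u\in S$ has a *private vertex*, meaning a vertex of $N[u]\setminus N[S-u]$.

**Lemma 12.** *For every $0<\eta<1$, there is a nonempty graph $\Gamma$ with no cycle of length three or four in which every irredundant set has size at most $\eta|V(\Gamma)|$.*

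*Proof.* We use Erdős's deletion argument [4]. Take a random graph on $v$ vertices with edge probability $p=v^{-4/5}$, and put $h=\lfloor\eta v/4\rfloor$.

The expected number of cycles of length three or four is at most $(vp)^3+(vp)^4=o(v)$. The probability that some two disjoint $h$-sets have no edge between them is at most $4^v(1-p)^{h^2}=o(1)$. So, for large $v$, some graph has at most $v/2$ short cycles and has an edge between every two disjoint $h$-sets. Delete a vertex from each short cycle to obtain $\Gamma$.

Suppose that an irredundant set of $\Gamma$ contains disjoint $h$-sets $S_1$ and $S_2$. Choosing a private vertex for each member of $S_2$ gives $h$ distinct vertices outside $N_\Gamma[S_1]$. This is impossible. Every irredundant set therefore has size less than $2h\le\eta v/2\le\eta|V(\Gamma)|$. ∎

### Proof of Theorem 10

Suppose that an algorithm solves DOM-ENUM on $\mathcal G$ within $(|V(G)|+|\mathcal D(G)|)^d$ steps, where $d\ge1$ is a constant.

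Fix $\varepsilon>0$, and take $\kappa$ from Lemma 11. Choose $0<\eta<1$ with $(e/\eta)^{2\eta\kappa}\le2^\varepsilon$, and take $\Gamma$ from Lemma 12. These choices do not depend on the input formula.

**Construction.** Given $\varphi$ with $m$ clauses, where $m$ is large, construct $\mathcal H$ by Lemma 11. Obtain $X$ from $V(\mathcal H)$ by adding fewer than $|V(\Gamma)|$ new vertices, so that $|V(\Gamma)|$ divides $|X|$. Then $|X|\le2\kappa m$ for large $m$.

Place a disjoint union of copies of $\Gamma$ on $X$ in any way. Add $Y$ as in the definition of $\mathcal G$. Add a clique $A$ with one vertex for each edge of $\mathcal H$, and join that vertex to the elements of its edge. The resulting graph $G$ belongs to $\mathcal G$.

**Reading off satisfiability.** We claim that $\varphi$ is satisfiable if and only if some member of $\mathcal D(G)$ avoids $A$ and has at most one vertex in each block.

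If $D$ is such a set, then $D\cap V(\mathcal H)$ is a transversal, since $D$ dominates $A$. By Lemma 11, $\varphi$ is satisfiable. Conversely, if $\varphi$ is satisfiable, let $T$ be a transversal with at most one vertex in each block. Then $T\cup Y$ dominates $G$, and any minimal dominating subset of it has the required properties.

**Counting solutions when $\varphi$ is unsatisfiable.** Let $D\in\mathcal D(G)$. Choose a minimal subset $T\subseteq D$ dominating $A$, and a minimal subset $B\subseteq D$ dominating $Y$. Since $N[y_x]\subseteq N[x]$, the set $B$ also dominates $X$. Minimality of $D$ gives $D=T\cup B$.

The set $T$ is either a single vertex of $A$ or a minimal transversal of $\mathcal H$. By Lemma 11, there are at most $2\cdot2^{\varepsilon m}$ choices for $T$.

The set $B$ lies in $X\cup Y$. Put $S=B\cap X$. Minimality of $B$ gives
$$B=S\cup\{y_x:x\notin N_{G[X]}[S]\},$$
so $S$ determines $B$. Also, every $u\in S$ is the only member of $B$ dominating some $y_x$. That $x$ is a private vertex of $u$ with respect to $S$ in $G[X]$. Thus $S$ is irredundant in $G[X]$.

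Applying Lemma 12 in each copy of $\Gamma$ gives $|S|\le\eta|X|$. There are therefore at most $(e/\eta)^{\eta|X|}\le2^{\varepsilon m}$ choices for $B$. Consequently, if $\varphi$ is unsatisfiable and $m$ is large,
$$|V(G)|+|\mathcal D(G)|\le2^{\varepsilon m}+4\kappa m+2\cdot2^{2\varepsilon m}\le2^{3\varepsilon m}.$$

**Deciding satisfiability.** Run the assumed algorithm on $G$ for $\lceil2^{3d\varepsilon m}\rceil$ steps. If it has not halted, $\varphi$ is satisfiable. If it has halted, inspect its output using the claim above.

This decides satisfiability in time $2^{O(d\varepsilon m)}$, with an absolute constant in the exponent. For sufficiently small $\varepsilon$, this contradicts ETH. ∎

## 5. Excluding one induced subgraph

**Lemma 13.** *Every co-bipartite induced subgraph $H$ of a graph $G\in\mathcal G$ is good or exceptional.*

*Proof.* Partition $V(H)$ into cliques $Q_1$ and $Q_2$.

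Suppose first that $H$ avoids $Y$. Deleting the clique $A\cap V(H)$ leaves a subgraph of $G[X]$ covered by two cliques. This subgraph has at most four vertices and no cycle of length three or four. It is a forest, so $H$ is good.

Otherwise, we may assume that $y_x\in Q_1$ for some $x$. If $|Q_1|\le2$, then $H-Q_2$ is a forest, and $H$ is good.

Suppose that $|Q_1|\ge3$. We have $Q_1-y_x\subseteq N_{G[X]}[x]$, and $N_{G[X]}(x)$ is independent. Hence $Q_1=\{x,y_x,z\}$ for some neighbour $z$ of $x$. The neighbours of $y_x$ in the clique $Q_2$ lie in the independent set $N_{G[X]}(x)$, so there is at most one. Thus $\deg_H(y_x)\le3$ and $N_H[y_x]\subseteq N_H[x]$. If $H$ is not good, it is therefore exceptional. ∎

*Proof of Theorem 3.* Both $2K_4$ and the prism are co-bipartite. By Theorem 10 and Lemma 13, it suffices to show that neither is good or exceptional.

Deleting a clique from $2K_4$ leaves a graph containing $K_4$. That graph is neither a forest nor a triangle.

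In the prism, a clique meeting both triangles is a matching edge, and deleting its ends leaves $C_4$. So the prism is not good. It is not exceptional because it has no distinct vertices $x,y$ with $N[y]\subseteq N[x]$. ∎

*Proof of Theorem 4.* Let $H$ be good, and let $K$ be a clique such that $H-K$ is a forest. Since $H$ is co-bipartite, this forest has no independent set of size three. Its maximum degree is therefore at most two, so it is a disjoint union of paths. Theorem 1(b) applies to the class of $H$-free graphs.

Now let $H$ be neither good nor exceptional. If $H$ is not co-bipartite, then every co-bipartite graph is $H$-free, and the lower bound follows from [8, 10]. If $H$ is co-bipartite, then every graph in $\mathcal G$ is $H$-free by Lemma 13, and Theorem 10 applies. ∎

## 6. What remains open

The exceptional graphs are the only cases left in the $H$-free classification. For example, let $s\le t$. On $(K_s+K_t)$-free graphs, DOM-ENUM is incremental polynomial when $s\le2$, and under ETH it is not output-polynomial when $s\ge4$. The case $s=3$ remains open.

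Our algorithm stores all earlier outputs. We do not know whether Corollary 2 can be achieved with polynomial space or polynomial delay.
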